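\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\qdim}{q\!\dim}

\begin{document}

\title{A Short Proof of the Invariance of $2$-Factor Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldridge attached a bigraded cohomology to a plane trivalent graph with a perfect matching and proved that it does not depend on the embedding. We give a short, self-contained proof of this theorem at the level of cochain complexes. All of the state spaces are quotients of one algebra determined by the abstract graph, and a single linear change of variables in this algebra carries the complex of one embedding to the complex of any other. Neither flip moves nor Whitney's theorem are needed. The topological input is the Jordan curve theorem.
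\end{abstract}

\maketitle

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{K} has served as the model for several homology theories of graphs. Baldridge's $2$-factor cohomology \cite{B} stays especially close to that model. It starts from a trivalent graph drawn in the sphere and resolves the edges of a perfect matching as if they were the crossings of a link diagram. The main theorem of \cite{B} says that the result is independent of the drawing. This paper gives a short proof of that theorem.

Several later papers build on the theory. Baldridge, Kauffman and Rushworth \cite{BKR} identified it, up to a grading shift, with the Khovanov homology of a virtual link, and explained why independence of the drawing does not follow from Reidemeister invariance. Bhattacharyya \cite{Bh} constructed an invariant stable homotopy refinement for a subfamily of graphs. The related theories in \cite{BM,CT} are defined for ribbon graphs, so the embedding is part of their input. The only proof of the full theorem that we know of is the original one.

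\subsection{The main theorems}
Let $G$ be a planar trivalent graph, $M$ a perfect matching of $G$, and $\Gamma$ an embedding of $G$ in the sphere. Smoothing each edge of $M$ in one of two ways, as prescribed by $\alpha\in\{0,1\}^M$, produces $k_\alpha$ immersed circles. Write $|\alpha|=\sum_e\alpha_e$. The \emph{bracket} of $\Gamma$ is
\begin{equation}\label{eq:bracket}
\langle\Gamma\rangle=\sum_{\alpha}A^{|M|-|\alpha|}B^{|\alpha|}C^{k_\alpha}\in\BZ[A,B,C].
\end{equation}
Its value at $A=1$, $B=-q$, $C=q+q^{-1}$ is the \emph{$2$-factor polynomial} $\langle G{:}M\rangle_2$. The same circles define a bigraded complex $C^{*,*}(\Gamma)$ over $\BZ_2=\BZ/2\BZ$, recalled in Section~\ref{sec:cohomology}, with cohomology $H^{*,*}(\Gamma)$. We prove both main theorems of \cite{B}.

\begin{Theorem}[Baldridge]\label{thm:bracket}
The bracket $\langle\Gamma\rangle$ is determined by $(G,M)$.
\end{Theorem}

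\begin{Theorem}[Baldridge]\label{thm:main}
Up to bigraded isomorphism, the complex $C^{*,*}(\Gamma)$, and hence its cohomology, is determined by $(G,M)$. Moreover,
\[
\sum_i(-1)^i\,\qdim H^{i,*}(\Gamma)=\langle G{:}M\rangle_2 .
\]
\end{Theorem}

Theorem~\ref{thm:main} includes the stronger chain-level statement \cite[Theorem 5.1]{B}. No connectivity is assumed, and no result from the literature is used apart from the Jordan curve theorem.

\subsection{Comparison with earlier arguments}
The proof in \cite{B} uses Whitney's theorem \cite{Wh} to reduce the problem to three kinds of flip move. For the hardest flip it sorts the states into four classes and defines a map on each class. It then checks commutation with the differential in four lemmas, two of which have four subcases each.

Here any two embeddings are compared directly, by one substitution of variables that is the same for all states. The substitution fixes the elements in terms of which the differential is written, so it is automatically a chain map. Its existence comes down to a parity count, Proposition~\ref{prop:parity}.

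The closest earlier work is on mutation of classical links. Bloom \cite{Bl} described the odd Khovanov complex of \cite{ORS} by generators that do not depend on the state, and formula \eqref{eq:edge} below is the mod $2$ form of his formula for the edge maps. Nikonov \cite{N} carried that description over to graph-links. Wehrli \cite{We}, following an outline of Bar-Natan, proved mod $2$ mutation invariance using an automorphism of dot variables written in terms of a derivation; see \cite{KWZ} for another short proof. Letting the edges of a diagram act on the complex is also standard (cf.\ \cite{HN}). What we add is the substitution of Section~\ref{sec:invariance} and the parity count that replaces Whitney's theorem. For a single flip, the substitution reduces to Baldridge's map (Example~\ref{ex:flip}).

\subsection{Outline of the paper}
Section~\ref{sec:graphs} proves the parity count. Section~\ref{sec:cohomology} recalls the complex and rewrites it in terms of one algebra. The main theorems are proved in Section~\ref{sec:invariance}, and Section~\ref{sec:examples} gives two examples.

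\section{Planar trivalent graphs}\label{sec:graphs}

As in \cite{B}, graphs are finite and may have loops, multiple edges and vertexless circles. A vertexless circle counts as an edge without ends. Every other edge has two half-edges. Fix a planar trivalent graph $G$ with edge set $E$. A \emph{plane graph} of $G$ is an embedding of $G$ in the oriented sphere, and its \emph{faces} are the components of the complement.

A set $X\subset E$ is \emph{even} if it contains zero or two of the half-edges at each vertex. In a plane graph, an even set is a union of disjoint simple closed curves. By the Jordan curve theorem it has a \emph{face coloring}: a function from the faces to $\BZ_2$ whose values on the two sides of an edge differ exactly when the edge is in $X$. (Count the curves separating a face from a fixed face.)

For a face $f$, let $b(f)$ be the set of edges that have $f$ on exactly one side. This set is even, because a small circle around a vertex enters $f$ as often as it leaves.

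\subsection{Comparing two plane graphs}
Let $\Gamma$ and $\tilde\Gamma$ be plane graphs of $G$. Each gives a cyclic order to the three half-edges at a vertex, and the two orders are either equal or opposite. Call an edge \emph{twisted} if the orders are equal at one of its ends and opposite at the other. Let $T$ be the set of twisted edges. It contains no loops or vertexless circles.

A \emph{corner} is a pair of half-edges at the same vertex. Since $G$ is trivalent, these half-edges are adjacent in every plane graph. Thus a corner lies in a definite face of $\Gamma$ and in a definite face of $\tilde\Gamma$.

An edge $a$ with distinct ends $u,v$ borders two corners at $u$ and two at $v$. A plane graph pairs the former with the latter according to the side of $a$ on which they lie. Reversing the cyclic order at one end switches this pairing. Hence
\begin{equation}\label{eq:twist}
\Gamma\text{ and }\tilde\Gamma\text{ give different pairings along }a\iff a\in T.
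\end{equation}

The next lemma is a form of the classical fact that two closed curves in the sphere cross an even number of times.

\begin{lemma}\label{lem:parity}
If $X$ and $Y$ are even sets, then $|X\cap Y\cap T|$ is even.
\end{lemma}

\begin{proof}
Let $\lambda$ and $\tilde\lambda$ be face colorings for $X$ in $\Gamma$ and $\tilde\Gamma$, and regard both as functions on corners. Two corners at a vertex share a half-edge, and crossing it changes both colors or neither. So $s=\lambda+\tilde\lambda$ is a function on vertices.

Given an edge $a$ with distinct ends $u,v$, choose corners at $u$ and $v$ that are paired along $a$ in $\Gamma$. They have the same $\lambda$-color. By \eqref{eq:twist}, their $\tilde\lambda$-colors differ exactly when $a\in X\cap T$. Thus
\[
s(u)+s(v)=1\iff a\in X\cap T,
\]
and this holds trivially for loops as well. Now sum $s(u)+s(v)$ over the edges $uv$ of $Y$. Every vertex occurs an even number of times, so the sum is zero.
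\end{proof}

\subsection{Perfect matchings}
Fix a perfect matching $M$, that is, a set of edges containing exactly one half-edge at each vertex. Its complement $N=E\setminus M$ is an even set.

\begin{proposition}\label{prop:parity}
If $X$ and $Y$ are even sets, then $|X\cap Y\cap M\cap T|$ is even.
\end{proposition}

\begin{proof}
For distinct faces $f,g$ of $\Gamma$, call $b(f)\cap b(g)$ a \emph{class}. It consists of the edges with $f$ on one side and $g$ on the other. Different classes are disjoint, and each contains an even number of twisted edges by Lemma~\ref{lem:parity}. Every even set is a union of classes, since it has a face coloring. Therefore $X\cap Y\cap M=(X\cap Y)\setminus N$ is a union of classes.
\end{proof}

\section{The cohomology theory}\label{sec:cohomology}

\subsection{States and the cochain complex}
We recall the construction of \cite{B}. For an edge $e=uv$ of $M$, let $a,b$ be the other half-edges at $u$ and let $c,d$ be those at $v$. Name them so that the corners $\{e,a\}$ and $\{e,c\}$ lie on the same side of $e$ in $\Gamma$:
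\[
\begin{array}{ccccc}
a& & & &c\\[-2pt]
 &\diagdown& &\diagup& \\[-4pt]
 & &u\ \overset{\textstyle e}{\rule[.5ex]{3em}{1.5pt}}\ v& & \\[-2pt]
 &\diagup& &\diagdown& \\[-2pt]
b& & & &d
\end{array}
\]
We use the same letter for a half-edge and for its edge, so the edges $a,b,c,d$ need not be distinct. The \emph{$0$-smoothing} replaces $e$ by two arcs joining $a$ to $c$ and $b$ to $d$. The \emph{$1$-smoothing} replaces it by two crossing arcs joining $a$ to $d$ and $b$ to $c$.

A \emph{state} $\alpha\in\{0,1\}^M$ chooses a smoothing of each edge of $M$ and so yields $k=k_\alpha$ immersed circles. Its state space is
\[
V_\alpha=\BZ_2[y_1,\dots,y_k]/(y_1^2,\dots,y_k^2),
\]
with one variable for each circle. A monomial of degree $p$ has bidegree
\begin{equation}\label{eq:grading}
(i,j)=(|\alpha|,\ k_\alpha-2p+|\alpha|).
\end{equation}

Let $\alpha'$ be obtained from $\alpha$ by changing $\alpha_e$ from $0$ to $1$. If the two arcs at $e$ lie on different circles of $\alpha$, then the change \emph{merges} these circles. Otherwise it either \emph{splits} one circle into two, or turns one circle into one circle, in which case we call it \emph{neutral}. The edge map $\del_e:V_\alpha\to V_{\alpha'}$ is the identity on the tensor factors of the unaffected circles. On the remaining factors it is
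\[
\begin{array}{ll}
\text{merge:}& 1\mapsto1,\quad y',y''\mapsto y,\quad y'y''\mapsto0;\\
\text{split:}& 1\mapsto y'+y'',\quad y\mapsto y'y'';\\
\text{neutral:}& \text{the zero map.}
\end{array}
\]
Put $C^{*,*}(\Gamma)=\bigoplus_\alpha V_\alpha$ and let $\del$ be the sum of all the edge maps. By \eqref{eq:grading}, $\del$ has bidegree $(1,0)$.

\subsection{One algebra for all states}
Take a variable $x_a$ for every edge $a\in E$. Let $R$ be the quotient of $\BZ_2[x_a:a\in E]$ by the squares $x_a^2$ and by the \emph{vertex relations}: at each vertex, the variables of the three half-edges sum to zero. This graded algebra depends only on $G$. Every linear form in it has square zero.

With the notation above, the vertex relations at the ends of $e\in M$ read
\begin{equation}\label{eq:vertex}
x_e=x_a+x_b=x_c+x_d .
\end{equation}
The plane graph enters only through the elements
\[
r_e=x_a+x_c=x_b+x_d\qquad(e\in M).
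\]
For a state $\alpha$, let $I_\alpha\subset R$ be the ideal generated by $r_e+\alpha_ex_e$ for all $e\in M$.

\begin{lemma}\label{lem:presentation}
Sending $x_a$, for each $a\in N$, to the variable of the circle through $a$ identifies $R/I_\alpha$ with $V_\alpha$ as a graded algebra. The edge maps are then given, for $w\in R$, by
\begin{equation}\label{eq:edge}
\del_e[w]=\begin{cases}[w]&\text{if }x_e\neq0\text{ in }V_\alpha,\\ [x_ew]&\text{if }x_e=0\text{ in }V_\alpha.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eq:vertex} to eliminate $x_e$ for each $e\in M$. The relation $x_e^2=0$ becomes redundant. The remaining relations at $e$ say that $x_a=x_c$ and $x_b=x_d$ if $\alpha_e=0$, and that $x_a=x_d$ and $x_b=x_c$ if $\alpha_e=1$. They identify exactly the variables of edges on a common circle, which proves the first claim.

In any state, $x_e=x_a+x_b$ is the sum of the variables of the circles through the two arcs at $e$. So $x_e\ne0$ in $V_\alpha$ precisely when the change is a merge. Also $I_\alpha\subset I_{\alpha'}+(x_e)$. For a merge we have $x_e\in I_{\alpha'}$, so $[w]\mapsto[w]$ is well defined, and it is the merge map. In the other cases $[w]\mapsto[x_ew]$ is well defined because $x_e^2=0$. For a split, $x_e=y'+y''$ in $V_{\alpha'}$ and $x_ey'=x_ey''=y'y''$, so this is the split map. For a neutral change, $x_e=0$ in $V_{\alpha'}$, so it is the zero map.
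\end{proof}

\subsection{The differential squares to zero}
This fact is known (see \cite{B}, and \cite{Ma} for virtual links), and the invariance argument does not depend on it. We include a proof for completeness.

\begin{proposition}
$\del^2=0$.
\end{proposition}

\begin{proof}
Let $\gamma$ be obtained from $\alpha$ by changing two edges $e,e'$ from $0$ to $1$. We must show that the two composites $V_\alpha\to V_\gamma$ agree. They are $R$-linear by \eqref{eq:edge}, so it suffices to compare the images of $1$. If $k_\gamma-k_\alpha=-2$, both images are $1$. If the difference is $2$, both are $x_ex_{e'}$. If it is $\pm1$, each path has a neutral step and both are $0$.

Suppose that $k_\gamma=k_\alpha$, and let $U$ be the span of $x_e$ and $x_{e'}$ in $V_\gamma$. We claim that the image $z$ of $1$ along either path satisfies $U=\{0,z\}$, which determines $z$. By symmetry, assume that $e$ is changed first.
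\begin{enumerate}
\item For a split followed by a merge, $z=x_e$, and $x_{e'}=0$ in $V_\gamma$.
\item For a merge followed by a split, $z=x_{e'}$. After the merge, the arcs at $e$ lie on one circle. After the split, they lie on one circle or on the two new circles. So $x_e\in\{0,x_{e'}\}$ in $V_\gamma$.
\item For two neutral steps, $z=0$. Such steps do not change which edges of $N$ share a circle, so $x_e=x_{e'}=0$ in $V_\gamma$.\qedhere
\end{enumerate}
\end{proof}

\section{The cochain complex is independent of the plane graph}\label{sec:invariance}

Let $\Gamma$ and $\tilde\Gamma$ be any two plane graphs of $G$, and mark the objects built from $\tilde\Gamma$ with a tilde. Both main theorems follow from the next statement.

\begin{theorem}\label{thm:cube}
For every state $\alpha$ we have $k_\alpha=\tilde k_\alpha$. There are isomorphisms $S_\alpha:V_\alpha\to\tilde V_\alpha$ that preserve the bigrading and commute with all the edge maps.
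\end{theorem}

For $a\in E$, put $t_a=1$ if $a\in M\cap T$ and $t_a=0$ otherwise. By \eqref{eq:twist}, the half-edges $c$ and $d$ trade roles at a twisted matching edge $e$. Since $x_d=x_c+x_e$, this gives
\begin{equation}\label{eq:rtilde}
\tilde r_e=r_e+t_ex_e\qquad(e\in M).
\end{equation}
We will construct an automorphism of $R$ that fixes $x_e$ and sends $r_e$ to $\tilde r_e$ for all $e\in M$.

\subsection{Defining the map $S$}
Let $L\subset R$ be the space of linear forms, and let $L_M\subset L$ be the span of the $x_e$ with $e\in M$.

\begin{lemma}\label{lem:potential}
There is a function $h$ from the vertices of $G$ to $L_M$ such that $h(u)+h(v)=t_ax_a$ for every edge $a=uv$.
\end{lemma}

\begin{proof}
Let $Y$ be an even set and consider $\sum_{a\in Y}t_ax_a\in L$. A linear functional on $L$ is a function $E\to\BZ_2$ that respects the vertex relations, that is, the indicator function of an even set $X$. Its value on this sum is $|X\cap Y\cap M\cap T|$ modulo $2$, which is zero by Proposition~\ref{prop:parity}. Hence the sum is zero.

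The edges used an odd number of times by a closed walk form an even set. So the sum of $t_ax_a$ along a walk depends only on the ends of the walk. Choose a base vertex in each component that has vertices, and let $h(v)$ be the sum along a walk from the base vertex to $v$.
\end{proof}

For $a\in N$, the function $h$ has the same value at both ends of $a$. Call this value $h(a)$, and put $h(a)=0$ if $a$ is a vertexless circle. Define
\begin{equation}\label{eq:S}
S(x_a)=x_a+h(a)\quad(a\in N),\qquad\qquad S(x_e)=x_e\quad(e\in M).
\end{equation}
This substitution respects the relations $x_a^2=0$, because linear forms square to zero. It respects the relation at a vertex $v$, because it adds $h(v)$ to exactly two of the three terms. So it defines a graded algebra map $S:R\to R$. Since $S$ fixes $L_M$ pointwise, $S^2$ is the identity, and $S$ is an automorphism.

\subsection{Proof that $S$ induces an isomorphism of complexes}

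\begin{proof}[Proof of Theorem~\ref{thm:cube}]
For $e=uv\in M$, Lemma~\ref{lem:potential} and \eqref{eq:rtilde} give
\[
S(r_e)=x_a+x_c+h(u)+h(v)=r_e+t_ex_e=\tilde r_e .
\]
As $S(x_e)=x_e$, it follows that $S(I_\alpha)=\tilde I_\alpha$ for every $\alpha$. By Lemma~\ref{lem:presentation}, $S$ induces isomorphisms of graded algebras $S_\alpha:V_\alpha\to\tilde V_\alpha$. Comparing dimensions gives $k_\alpha=\tilde k_\alpha$, so $S_\alpha$ preserves the bigrading \eqref{eq:grading}.

Since $S_\alpha$ sends $x_e$ to $x_e$, this element vanishes in $V_\alpha$ if and only if it vanishes in $\tilde V_\alpha$. The same line of \eqref{eq:edge} therefore applies to both plane graphs. Finally, $S$ commutes with multiplication by $1$ and by $x_e$, so the maps $S_\alpha$ commute with the edge maps.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bracket} and~\ref{thm:main}]
The equalities $k_\alpha=\tilde k_\alpha$ and \eqref{eq:bracket} give $\langle\Gamma\rangle=\langle\tilde\Gamma\rangle$. The map $\bigoplus_\alpha S_\alpha$ is a bigraded isomorphism of complexes $C^{*,*}(\Gamma)\to C^{*,*}(\tilde\Gamma)$. The differential has bidegree $(1,0)$, so the graded Euler characteristic can be computed on cochains. By \eqref{eq:grading} it equals
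\[
\sum_\alpha(-q)^{|\alpha|}(q+q^{-1})^{k_\alpha}=\langle G{:}M\rangle_2 .\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows how the map of \cite{B} arises from \eqref{eq:S}.

\begin{example}\label{ex:flip}
Let $G$ be connected, and obtain $\tilde\Gamma$ by reflecting a disk whose boundary meets $\Gamma$ once in each of two matching edges $e,e'$ and nowhere else. Then $T=\{e,e'\}$, and adding the vertex relations inside the disk gives $x_e=x_{e'}$. We may take $h=x_e$ inside the disk and $h=0$ outside.

In a given state, represent each circle not contained in the disk by an edge of $N$ outside the disk. Since $x_e^2=0$, expanding the substitution gives
\[
S_\alpha(w)=w+x_e\sum_y\frac{\del w}{\del y},
\]
where $y$ runs over the variables of the circles contained in the disk. In the first three classes of states considered in \cite{B}, we have $x_e=0$ and $S_\alpha$ is the identity. In the fourth, $x_e$ is the sum of the variables of the two circles that cross the disk, and this is Baldridge's formula.
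\end{example}

The second shows that planarity, which was used only in Section~\ref{sec:graphs}, cannot be dropped.

\begin{example}
Let $G$ be the triangular prism, and let $M$ consist of the three edges joining the two triangles. In the plane, the all-$0$ state has three circles and the all-$1$ state has one. Reversing the cyclic orders at the vertices of one triangle gives a nonplanar ribbon graph in which exactly the edges of $M$ are twisted. This exchanges the two states, so the numbers $k_\alpha$ change. Correspondingly, Lemma~\ref{lem:parity} fails: two quadrilaterals of the prism share exactly one twisted edge.
\end{example}

\section{Conclusion}

The $2$-factor complex sees a plane graph only through the linear forms $r_e$ in the algebra $R$. By the Jordan curve theorem, these forms are unique up to an automorphism of $R$ fixing the variables of the matching edges, and invariance follows. The argument uses characteristic two throughout, so it does not address the conjecture in \cite{B} on a lift to integer coefficients.

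\begin{thebibliography}{99}

\bibitem{B} S. Baldridge, \emph{A new cohomology theory for planar trivalent graphs with perfect matchings}, arXiv:1810.07302.

\bibitem{BKR} S. Baldridge, L. H. Kauffman and W. Rushworth, \emph{On ribbon graphs and virtual links}, European J. Combin. \textbf{103} (2022), 103520, arXiv:2010.04238.

\bibitem{BM} S. Baldridge and B. McCarty, \emph{A topological quantum field theory approach to graph coloring}, arXiv:2303.12010.

\bibitem{Bh} N. Bhattacharyya, \emph{Lipshitz--Sarkar stable homotopy type for certain planar trivalent graphs with perfect matchings}, arXiv:2508.12272.

\bibitem{Bl} J. M. Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. \textbf{17} (2010), 1--10, arXiv:0903.3746.

\bibitem{CT} D. W. Collison and D. Tubbenhauer, \emph{Categorification of some Penrose polynomials}, arXiv:2607.01632.

\bibitem{HN} M. Hedden and Y. Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013), 3027--3076.

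\bibitem{K} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem{KWZ} A. Kotelskiy, L. Watson and C. Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem{Ma} V. O. Manturov, \emph{Khovanov homology for virtual knots with arbitrary coefficients}, J. Knot Theory Ramifications \textbf{16} (2007), 345--377.

\bibitem{N} I. Nikonov, \emph{Khovanov homology of graph-links}, arXiv:1005.2812.

\bibitem{ORS} P. Ozsv\'ath, J. Rasmussen and Z. Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. \textbf{13} (2013), 1465--1488.

\bibitem{We} S. M. Wehrli, \emph{Mutation invariance of Khovanov homology over $\mathbb{F}_2$}, Quantum Topol. \textbf{1} (2010), 111--128, arXiv:0904.3401.

\bibitem{Wh} H. Whitney, \emph{$2$-isomorphic graphs}, Amer. J. Math. \textbf{55} (1933), 245--254.

\end{thebibliography}

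\end{document}
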